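\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }{\hfill{\bf QED}\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.} }
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Abrikosov branch at all magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

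\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the Ginzburg--Landau functional for a vortex lattice of
arbitrary shape, with one flux quantum per cell and a large Ginzburg--Landau
parameter $k$. Dutour proved that the normal solution and the bifurcated
Abrikosov solution are the only critical points when the mean field $H_{int}$
is close to its critical value $k$. We prove this for all $H_{int}\ge k/3$, and
show that it fails at every smaller field. We also continue the bifurcated
solution analytically to the whole interval $0<H_{int}<k$. At each field it is,
up to a phase, the only centrally symmetric solution with one zero per cell,
and the only minimizer among centrally symmetric pairs. In the last section we
apply this to the phase diagram.
\end{abstract}

\section{Introduction}

The equilibrium states of a superconductor minimize the Ginzburg--Landau free
energy. In Abrikosov's description of the mixed phase \cite{Ab}, the density of
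superconducting electrons, the current and the magnetic field are periodic.
We use the form given to this problem in Dutour's thesis \cite{Du1}.

Fix a lattice $\cL\subset\R^2$ with a basis $v_1,v_2$ such that
$\det(v_1,v_2)=1$. Put $\T=\R^2/\cL$ and $A_0=\pi(-x_2,x_1)$. A \emph{section}
is a function $\phi:\R^2\to\C$ with
\[
 \phi(x+v_i)=e^{i\pi\det(v_i,x)}\phi(x),\qquad i=1,2.
\]
Let $\cA$ be the space of pairs $(\phi,a)$ of class $H^1_{loc}$, where $\phi$
is a section and $a$ is a periodic vector field with zero divergence and zero
mean. With $D_A=\nabla-iA$, the reduced functional is
\begin{equation}
 F_{\lambda,k}(\phi,a)=\int_\T\frac12|D_{A_0+a}\phi|^2
 +\frac14(\lambda-|\phi|^2)^2+\frac{k^2}{2}(\rot a)^2,
 \qquad \lambda=\frac{2\pi k}{H_{int}} .
\end{equation}
Here $H_{int}>0$ is the mean magnetic field in the material. In an applied
field $H_{ext}$, the energy of the \emph{state} $(H_{int},\phi,a)$ is
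\begin{equation}
 E^V_{k,H_{ext}}(H_{int},\phi,a)=\lambda^{-2}F_{\lambda,k}(\phi,a)
 +\tfrac12(H_{int}-H_{ext})^2 .
\end{equation}
Uniqueness will always be understood up to multiplication of $\phi$ by a
constant of modulus one.

A curve of critical points bifurcates from $(0,0)$ at $H_{int}=k$. The theorem
we improve is stated in the introduction of \cite{Du1} and proved in its
Section 4.4: there are $k_0,\gamma>0$ such that, for $k>k_0$ and
$H_{int}>k-\gamma$, there are no other nontrivial critical points, and the
bifurcated pair is the global minimizer. We determine the exact range of fields
for this classification, and we follow the bifurcated pair down to zero field.

\begin{definition}
A pair is \emph{symmetric} if $\phi(-x)=\phi(x)$ and $a(-x)=-a(x)$. The
symmetric pairs form a closed subspace $\cA^s$ of $\cA$. An \emph{Abrikosov
pair} is a symmetric critical point of $F_{\lambda,k}$ such that $\phi$
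vanishes at exactly one point of $\T$.
\end{definition}

Every lattice is invariant under $x\mapsto-x$, so this definition puts no
condition on $\cL$. Section \ref{s:general} collects the equations and the
a priori bounds.

\medskip
{\it Section \ref{s:lines} studies the lines of the current.} The quotient of
$\T$ by the central symmetry is a sphere which carries half a flux quantum.
For an Abrikosov pair, the circulation of the velocity along each current line
of this sphere is therefore less than $\pi$. This gives a sharp inequality on
each line, whatever its shape and whatever the value of $\lambda$.

\medskip
{\it Section \ref{s:branch} constructs the branch and classifies the critical
points.} It contains the proofs of the two main results. In them, and in
Theorem \ref{t:phase}, $k_0$ is a constant which depends only on $\cL$.

\begin{theorem}\label{t:branch}
Let $k\ge k_0$. For every $\lambda>2\pi$, that is, for every
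$H_{int}\in(0,k)$, there is exactly one Abrikosov pair
$(\phi_\lambda,a_\lambda)$. It has the following properties.
\begin{itemize}
\item[(a)] It is the unique minimizer of $F_{\lambda,k}$ on $\cA^s$. The kernel
of the Hessian on $\cA^s$ is $\R(i\phi_\lambda,0)$.
\item[(b)] The zero of $\phi_\lambda$ is nondegenerate, and the magnetic field
is everywhere positive.
\item[(c)] With a suitable choice of phases,
$\lambda\mapsto(\phi_\lambda,a_\lambda)$ is real analytic from $(2\pi,\infty)$
to $\cA$, and tends to $(0,0)$ as $\lambda\to2\pi$.
\end{itemize}
\end{theorem}

Thus the bifurcated curve has no turning point, and no symmetric solution
branches off from it. The next result makes no assumption of symmetry.

\begin{theorem}\label{t:critical}
Let $k\ge k_0$.
\begin{itemize}
\item[(a)] If $H_{int}\ge k$, the only critical point of $F_{\lambda,k}$ in
$\cA$ is $(0,0)$.
\item[(b)] If $k/3\le H_{int}<k$, the critical points in $\cA$ are exactly
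$(0,0)$ and the pairs $(e^{ic}\phi_\lambda,a_\lambda)$, $c\in\R$. The latter
are the global minimizers.
\item[(c)] If $0<H_{int}<k/3$, there is a further critical point.
\end{itemize}
\end{theorem}

Part (a) is known \cite{Na} and is included to complete the list.

\medskip
{\it Section \ref{s:phase} concerns the phase diagram.} In
\cite[Section 5.3]{Du1} the minimizing state is identified for $H_{ext}$ near
$k$. We obtain the following.

\begin{theorem}\label{t:phase}
There is $C_0=C_0(\cL)$ with the following property. If $k\ge k_0$ and
$C_0k^{-1}\ln k\le H_{ext}<k$, then $E^V_{k,H_{ext}}$ has a unique minimizer on
$(0,\infty)\times\cA^s$. It lies on the branch of Theorem \ref{t:branch}, and
its field $H_{int}$ is an analytic, strictly increasing function of $H_{ext}$.
If $k/3+1/\sqrt2\le H_{ext}<k$, it is the unique minimizer on
$(0,\infty)\times\cA$.
\end{theorem}

Earlier work and the questions left open are discussed in Section
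\ref{s:conclusion}.

\section{General study of the functional}\label{s:general}

\subsection{Equations and central symmetry}

Integrals without a domain are over $\T$, and $\|\cdot\|$ is the $L^2$ norm.
We write $\nabla^\perp=(-\partial_2,\partial_1)$ and
\[
 A=A_0+a,\quad B=\rot A,\quad \rho=|\phi|^2,\quad
 j=\im(\bar\phi D_A\phi).
\]
Note that $\int B=2\pi$. We use the following facts from
\cite[Chapter 3]{Du1}.
\begin{itemize}
\item $F_{\lambda,k}$ is coercive and weakly lower semicontinuous on $\cA$. Its
critical points are smooth, satisfy $\rho\le\lambda$, and solve
\begin{equation}\label{e:GL}
 -D_A^2\phi=W\phi,\qquad W=\lambda-\rho,\qquad j=-k^2\nabla^\perp B .
\end{equation}
\item The operator $-D_{A_0}^2$ on sections has the simple eigenvalues
$2\pi+4\pi n$, $n\ge0$. The first eigenfunction $\varphi_0$ is the product of
the exponential of a quadratic form and an even theta function. It has one zero
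in $\T$, which is simple. The second eigenfunction $\varphi_1$ is a multiple of
$(\partial_z-\frac\pi2\bar z)\varphi_0$.
\end{itemize}
Thus $\varphi_0$ is even, $\varphi_1$ is odd, and both are real analytic. A
solution with $\phi=0$ has $a=0$; the other solutions are called nontrivial.

The functional is invariant under the two isometric involutions
$(\phi,a)(x)\mapsto(\pm\phi(-x),-a(-x))$. It attains its minimum on the fixed
space of each, and a critical point of its restriction to such a space is
critical in $\cA$.

The fixed points of $x\mapsto -x$ on $\T$ are the four half periods. Near
$p\in\R^2$ we represent a section by
$\phi^p(y)=e^{-i\pi\det(p,y)}\phi(p+y)$, with potential $A_0(y)+a(p+y)$. Put
$z_0=(v_1+v_2)/2$. We have
\[
 \phi(x+v_1+v_2)=-e^{i\pi\det(v_1+v_2,x)}\phi(x).
\]
Hence, for an even section, $\phi^p$ is odd when $p=z_0$ and even at the other
three half periods. In particular every even section vanishes at $z_0$. When $a$
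is odd, these parities are preserved by passing to the radial gauge
$y\cdot A=0$, since the gauge function is even.

\subsection{A priori bounds}

The first bound is due to Nagy \cite{Na}, after an argument of Taubes. We recall
its short proof.

\begin{lemma}\label{l:max}
If $k\ge1/\sqrt2$, every nontrivial solution satisfies
$B+\rho/(2k^2)\le\lambda$. In particular
$0<\|\phi\|^2\le2k^2(\lambda-2\pi)$.
\end{lemma}

\begin{proof}
We have $\frac12\Delta\rho=|D_A\phi|^2-W\rho$ and
$-k^2\Delta B=\rot j=2\im(\overline{D_1\phi}D_2\phi)-B\rho$. So
$g=k^2(B-\lambda)+\rho/2$ satisfies
\[
 \Delta g=|(D_1+iD_2)\phi|^2+\rho(B+\rho-\lambda)\ge k^{-2}\rho g .
\]
Multiplying by $g_+$ and integrating gives $g_+=0$.
\end{proof}

\begin{lemma}\label{l:compact}
Let $\Lambda>0$ and let $m\ge0$ be an integer. There is $C$ such that all
solutions with $k\ge1$ and $\lambda\le\Lambda$ satisfy
\[
 \|\phi\|_{C^m}\le C\|\phi\|,\qquad \|a\|_{C^m}\le Ck^{-2}\|\phi\|^2 .
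\]
\end{lemma}

\begin{proof}
We have $\rho\le\Lambda$ and $\|D_A\phi\|^2\le\Lambda\|\phi\|^2$, so $j$ is
bounded in $L^2$. Since $-k^2\Delta a=j$, the field $a$ is bounded in $H^2$.
Elliptic regularity, applied alternately to the two equations, bounds $\phi$ and
$a$ in every $C^m$. The equation $-D_A^2\phi=W\phi$, viewed as a linear equation
for $\phi$, then gives the first estimate. The second follows from
$-k^2\Delta a=j$.
\end{proof}

\section{Study of the current lines}\label{s:lines}

In this section only the linear equation matters. A \emph{triple}
$(\phi,A,W)$ consists of a potential $A=A_0+a$ with $a$ smooth, periodic and odd,
a smooth even function $W:\T\to\R$, and an even section $\phi\not\equiv0$ with
$-D_A^2\phi=W\phi$. By unique continuation \cite{Ar}, all zeros of $\phi$ have
finite order.

The current $j$ is divergence free. It is odd, so it has zero mean. Hence
$j=-\nabla^\perp h$ for a smooth even function $h$ on $\T$. For a solution of
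\eqref{e:GL} we take $h=k^2B$. Where $\phi\neq0$, the velocity $Q=j/\rho$
satisfies $\rot Q=-B$, that is,
\begin{equation}\label{e:h}
 \dv(\rho^{-1}\nabla h)=B .
\end{equation}
We call the triple \emph{simple} if $B>0$ on $\T$ and $\phi$ vanishes only at
$z_0$. In that case $\Delta h>0$ at every critical point of $h$ other than
$z_0$. So $z_0$ is the only local maximum of $h$.

\subsection{The zero of the order parameter}

\begin{lemma}\label{l:zero}
Consider a triple such that $B(z_0)>0$ and $h$ has a local maximum at $z_0$. In
the radial gauge at $z_0$, with local coordinate $z=re^{i\theta}$,
\[
 \phi=\alpha z^n+\beta\bar z^n+O(r^{n+2}),\qquad |\alpha|>|\beta|,
\]
for some odd $n$. The zero is isolated and the maximum is strict. If the triple
is simple, then $n=1$ and the Hessian of $h$ at $z_0$ is negative definite.
\end{lemma}

\begin{proof}
Put $B_0=B(z_0)$ and $W_0=W(z_0)$. In this gauge $\phi$ is odd and
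$A=\frac12B_0r\,e_\theta+O(r^3)$. Write the Taylor expansion
$\phi=P_n+P_{n+2}+O(r^{n+4})$, where $P_n\ne0$. The equation gives
\[
 \Delta P_n=0,\qquad \Delta P_{n+2}=iB_0\partial_\theta P_n-W_0P_n .
\]
Thus $P_n=\alpha z^n+\beta\bar z^n$, and
\begin{equation}\label{e:hr}
 -r\partial_rh=\im(\bar\phi\,\partial_\theta\phi)-rA_\theta\rho
 =n(|\alpha|^2-|\beta|^2)r^{2n}+O(r^{2n+2}).
\end{equation}
Since $h$ has a local maximum, $|\alpha|\ge|\beta|$.

Suppose that $|\alpha|=|\beta|$. The coefficients of $r^{n+2}e^{in\theta}$ and
$r^{n+2}e^{-in\theta}$ in $P_{n+2}$ are
\[
 -\frac{W_0+nB_0}{4(n+1)}\,\alpha\qquad\text{and}\qquad
 -\frac{W_0-nB_0}{4(n+1)}\,\beta .
\]
The mean of $r\partial_rh$ over the circle of radius $r$ is therefore
\[
 B_0|\alpha|^2\Big(\frac{n^2}{n+1}+1\Big)r^{2n+2}+O(r^{2n+4}).
\]
This is positive for small $r$, which is impossible at a local maximum. So
$|\alpha|>|\beta|$. The zero is then isolated and has degree $n$, and the
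maximum is strict by \eqref{e:hr}. The degrees of the zeros add up to
$\frac1{2\pi}\int B=1$. For a simple triple this gives $n=1$, and \eqref{e:hr}
gives the last assertion.
\end{proof}

\begin{lemma}\label{l:positive}
An Abrikosov pair has $B>0$, and so defines a simple triple.
\end{lemma}

\begin{proof}
Here $h=k^2B$. Suppose that $B$ attains its minimum only at $z_0$. For a regular
value $t>\min B$, integrating \eqref{e:h} over $\{B>t\}$ gives
$\int_{\{B>t\}}B\le0$. But this integral tends to $2\pi$ as
$t\downarrow\min B$. So the minimum is attained at another point, and there
\eqref{e:h} gives $B\ge0$. By the strong maximum principle, $B>0$ on
$\T\setminus\{z_0\}$. Then $B$ has no local maximum in this set, so
$B(z_0)=\max B>0$.
\end{proof}

\subsection{An inequality on each current line}

Fix a simple triple. Let $\T_{reg}$ be the open set of points $x$ such that
$h(x)$ is a regular value. The critical set of $h$ is null, because $\Delta h>0$
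on it away from $z_0$. By Sard's theorem and the coarea formula, $\T_{reg}$ has
full measure.

Let $x\in\T_{reg}$, and let $\mathcal C$ be the component of $\{h=h(x)\}$
through $x$. It avoids the half periods, since $\nabla h$ vanishes there. Its
image in the sphere $\T/\{\pm1\}$ is a Jordan curve, doubly covered by
$\mathcal C\cup(-\mathcal C)$. Let $\omega(x)\subset\T$ be the preimage of the
side of this curve which does not contain $z_0$. This is a symmetric open set
with boundary $\mathcal C\cup(-\mathcal C)$. Any two of the sets $\omega(x)$
are nested or disjoint.

Since $h$ has no local maximum in $\omega(x)$, we have $h<h(x)$ there. So
$\nabla h$ points out of $\omega(x)$, and $j$ runs along $\partial\omega(x)$ in
the negative direction. For a regular value $t$, the set $\{h<t\}$ is the
disjoint union of the distinct sets $\omega(x)$ with $h(x)=t$. By \eqref{e:h},
\begin{equation}\label{e:Gamma}
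 \Gamma(x):=\int_{\partial\omega(x)}|Q|\,d\ell=\int_{\omega(x)}B\ \in(0,2\pi).
\end{equation}
On the level curves we use the parameter $\sigma$ given by $d\sigma=|Q|\,d\ell$,
oriented by $j$. Since $|\nabla h|=\rho|Q|$, the coarea formula reads
\begin{equation}\label{e:coarea}
 \rho|Q|^2\,dx=d\sigma\,dt .
\end{equation}

\begin{proposition}\label{p:lines}
Let $\psi$ be a smooth even section and $w=\psi/\phi$. Then
\begin{equation}\label{e:ground}
 \int|D_A\psi|^2-W|\psi|^2\ \ge\
 \int\Big(1-\frac{\Gamma}{2\pi}\Big)\rho|\nabla w|^2 .
\end{equation}
Let $A'=A+a'$, with $a'$ smooth, periodic and odd. Put $B'=\rot A'$ and
$d(\omega)=\dist(\int_\omega B',4\pi\Z)$. Then
\begin{equation}\label{e:lines}
 \int|D_{A'}\psi|^2-W|\psi|^2\ \ge\
 \int\Big(\frac{d(\omega(x))^2}{\Gamma(x)^2}-1\Big)|Q|^2|\psi|^2\,dx .
\end{equation}
\end{proposition}

\begin{proof}
\step1 Put $\nabla'=\nabla-ia'$. Away from $z_0$ we have
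$D_{A'}\psi=wD_A\phi+\phi\nabla'w$. Using
$\frac12\Delta\rho=|D_A\phi|^2-W\rho$, we find
\[
 |D_{A'}\psi|^2-W|\psi|^2=\rho|\nabla'w|^2+2j\cdot\im(\bar w\nabla'w)
 +\tfrac12\dv(|w|^2\nabla\rho).
\]
The zero of $\phi$ is nondegenerate and $\psi(z_0)=0$. So $w=O(1)$ and
$\nabla w=O(1/r)$ near $z_0$. All the terms are bounded, and the divergence
integrates to zero. Separate the normal and tangential derivatives along the
level curves. With $p=a'\cdot Q/|Q|^2$, formula \eqref{e:coarea} gives
\begin{equation}\label{e:slice}
 \int|D_{A'}\psi|^2-W|\psi|^2=\int\rho|\nabla'_{\!n}w|^2
 +\int dt\int_{\{h=t\}}\big(|\partial_\sigma w+i(1-p)w|^2-|w|^2\big)d\sigma .
\end{equation}

\step2 The functions $w$ and $p$ are even, and $x\mapsto-x$ preserves the
orientation defined by $j$. So $w$ and $p$ descend to $\partial\omega/\{\pm1\}$,
which is a circle of $\sigma$-length $\Gamma/2$. By Stokes' formula and
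\eqref{e:Gamma}, the integral of $1-p$ over this circle is
$\frac12\int_\omega B'$.

On a circle of length $L$, the lowest eigenvalue of
$-(\partial_\sigma+iq)^2$ is $L^{-2}\dist(\int q,2\pi\Z)^2$. In our case this
is $d(\omega)^2/\Gamma^2$. Inserting this in \eqref{e:slice} and using
\eqref{e:coarea} again proves \eqref{e:lines}.

If $a'=0$, expand $w$ in a Fourier series on the circle. The frequencies $\nu$
belong to $(4\pi/\Gamma)\Z$, so
$(\nu+1)^2-1\ge(1-\Gamma/2\pi)\nu^2$. This proves \eqref{e:ground}.
\end{proof}

It follows that no new zero can appear in a limit.

\begin{lemma}\label{l:closed}
Let simple triples $(\phi_n,A_n,W_n)$ converge in $C^\infty$ to a triple
$(\phi,A,W)$ with $B(z_0)>0$. Then $\phi$ vanishes only at $z_0$.
\end{lemma}

\begin{proof}
Normalize $h_n(z_0)=0$. Then $h_n\to h\le0$, and Lemma \ref{l:zero} applies to
the limit. Let $\DD$ be a sufficiently small disc centred at $z_0$. There are
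$c>0$ and a smaller concentric disc $\DD'$ such that, for large $n$, we have
$h_n\le-c$ on $\partial\DD$, while $h_n>-c$ and $B_n\ge B(z_0)/2$ on $\DD'$.

As $h_n$ has no local maximum outside $\DD$, we have $h_n\le-c$ on
$\T\setminus\DD$. For $x\notin\DD$ the set $\omega_n(x)$ therefore misses
$\DD'$, and $2\pi-\Gamma_n(x)$ is bounded below by a positive constant.

Apply \eqref{e:ground} with $\psi=\varphi_0$, which has no zero outside $\DD$.
Since
$\phi_n\nabla(\varphi_0/\phi_n)
=D_{A_n}\varphi_0-\varphi_0D_{A_n}\phi_n/\phi_n$, we obtain
\[
 \sup_n\int_{\T\setminus\DD}\frac{|D_{A_n}\phi_n|^2}{|\phi_n|^2}<\infty .
\]
By Fatou's lemma, $\nabla\ln|\phi|$ is square integrable on
$\{\phi\neq0\}\setminus\DD$. At a zero of order $m\ge1$, however,
$\partial_r\ln|\phi|\sim m/r$ in a sector where the leading Taylor polynomial
does not vanish, and this is not square integrable. So $\phi$ has no zero outside
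$\overline\DD$. The disc can be taken arbitrarily small.
\end{proof}

\subsection{The flux enclosed by the current lines}

The field $B'$ of a competitor may change sign. The next lemma replaces it by a
nonnegative field.

\begin{lemma}\label{l:fold}
In the setting of Proposition \ref{p:lines} there is an even function $B^*$ with
\[
 0\le B^*\le|B'|,\qquad \int B^*=2\pi,\qquad
 \int_{\omega(x)}B^*\le d(\omega(x))\quad\text{for all }x\in\T_{reg}.
\]
If $B'\ge0$, then $B^*=B'$.
\end{lemma}

\begin{proof}
By weak compactness in $L^2$, it suffices to satisfy the last condition for
finitely many sets $\omega$. Among even functions $g$ with $0\le g\le|B'|$ and
$\int_\omega g\le d(\omega)$ for these sets, choose one with the largest
integral.

Let $\omega_1,\dots,\omega_m$ be the maximal sets among those for which the
constraint is an equality. They are disjoint; let $U$ be their union. For small
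$\varepsilon>0$ the function $g+\varepsilon(|B'|-g)1_{\T\setminus U}$ is
admissible. Hence $g=|B'|$ outside $U$. By the triangle inequality in
$\R/4\pi\Z$,
\[
 \int g=\sum_id(\omega_i)+\int_{\T\setminus U}|B'|
 \ \ge\ \dist\Big(\int B',4\pi\Z\Big)=2\pi .
\]
Take $B^*=2\pi g/\int g$. The last assertion follows from $\int B'=2\pi$.
\end{proof}

We also need a Hardy inequality. Put
$\mu(x)=\min(|\omega(x)|,1-|\omega(x)|)$, where $|\cdot|$ denotes area.

\begin{lemma}\label{l:hardy}
If $b\in L^2(\T)$ has zero mean, then
\[
 \int\Big(\frac1{\mu(x)}\int_{\omega(x)}b\Big)^2dx\le8\int b^2 .
\]
\end{lemma}

\begin{proof}
Let $\hat\omega(x)$ be $\omega(x)$ if $|\omega(x)|\le\frac12$, and
$\T\setminus\overline{\omega(x)}$ otherwise. Two Jordan domains of the sphere
with disjoint boundaries are nested, or disjoint, or cover the sphere. The last
case is excluded here by the areas. So the sets $\hat\omega$ are nested or
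disjoint.

Let $Mb(x)$ be the supremum of the means of $|b|$ over the sets $\hat\omega$
containing $x$, or $0$ if there is none. Every finite cover by such sets has a
disjoint subcover. Hence $|\{Mb>t\}|\le t^{-1}\int|b|$. Applying this to
$b1_{\{|b|>t/2\}}$ gives $|\{Mb>t\}|\le2t^{-1}\int_{\{|b|>t/2\}}|b|$, and so
$\|Mb\|^2\le8\|b\|^2$.

The area $|\omega(x)|$ is strictly monotone across the level curves, so it
differs from $\frac12$ for almost every $x$. For such $x$, neighbouring level
curves bound sets $\hat\omega$ which contain $x$ and tend to $\hat\omega(x)$.
Since $b$ has zero mean, $|\int_{\omega(x)}b|\le\mu(x)Mb(x)$.
\end{proof}

\section{The Abrikosov branch}\label{s:branch}

\subsection{Asymptotic analysis of Abrikosov pairs}

We need one estimate which is uniform in $\lambda$. Its proof uses the following
theorem of Mironescu \cite{Mi}.

\begin{quote}
Let $u:\R^2\to\C$ solve $-\Delta u=(1-|u|^2)u$, with
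$\int_{\R^2}(1-|u|^2)^2<\infty$ and degree $\pm1$ at infinity. Then, up to a
translation and a constant phase, $u=f(r)e^{\pm i\theta}$, where $f$ is the
profile of the radial vortex.
\end{quote}
This profile satisfies $f(0)=0$, $f'(0)>0$, and $f>0$ on $(0,\infty)$.

\begin{proposition}\label{p:apriori}
There are $k_1\ge1$ and $C_1$, depending only on $\cL$, such that every
Abrikosov pair with $k\ge k_1$ satisfies
\[
 \frac{|Q|^2}{\Gamma}\le\max\Big(\frac{\rho}{32\pi},\frac{C_1}{\mu}\Big)
 \qquad\text{on }\T_{reg}.
\]
\end{proposition}

\begin{proof}
Otherwise there are Abrikosov pairs with parameters $\lambda_n$ and
$k_n\to\infty$, and points $x_n$, such that
\begin{equation}\label{e:bad}
 \frac{|Q_n|^2}{\Gamma_n}(x_n)>\frac{\rho_n(x_n)}{32\pi},\qquad
 \frac{\mu_n|Q_n|^2}{\Gamma_n}(x_n)\to\infty .
\end{equation}
We pass to subsequences freely.

\step1 {\it An estimate away from the zero.}
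Let $x\in\T_{reg}$. Suppose that $|\nabla Q|\le M$ on an embedded disc of centre
$x$ and radius $r$ not containing $z_0$, and that $|Q(x)|\le Mr$. Follow the
current line from $x$ for the length $|Q(x)|/(2M)\le r/2$. On this arc
$|Q-Q(x)|\le|Q(x)|/2$. The arc thus advances in the direction $Q(x)$ and does
not close. By \eqref{e:Gamma},
\begin{equation}\label{e:short}
 |Q(x)|^2\le4M\,\Gamma(x).
\end{equation}

\step2 {\it The case where $\lambda_n$ is bounded.}
Replace $\phi_n$ by $\phi_n/\|\phi_n\|$; this does not change $Q_n$, $\Gamma_n$
or $\mu_n$. By Lemma \ref{l:compact} the triples converge smoothly to a triple
with $A=A_0$. It is simple by Lemma \ref{l:closed}. If $x_n\to x\ne z_0$, then
\eqref{e:short} contradicts \eqref{e:bad}.

Suppose that $x_n\to z_0$. By Lemma \ref{l:zero} and the smooth convergence,
there are $c,C>0$ such that, on a fixed disc centred at $z_0$,
\begin{equation}\label{e:core}
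 |Q_n|\le C/r,\qquad cr\le-\partial_rh_n\le Cr .
\end{equation}
Put $r_n=|x_n-z_0|$. The level curve through $x_n$ is then star-shaped about
$z_0$ and lies within distance $C'r_n$ of it. Its interior is the complement of
$\overline{\omega_n(x_n)}$. So $\mu_n(x_n)\le\pi C'^2r_n^2$ and
$\Gamma_n(x_n)\to2\pi$. This contradicts \eqref{e:bad} again.

\step3 {\it Rescaling when $\lambda_n\to\infty$.}
Put $\varepsilon_n=\lambda_n^{-1/2}$. If $x_n$ stays within distance
$O(\varepsilon_n)$ of a half period, let $p_n$ be that half period. Otherwise we
may assume that its distance to the half periods, divided by $\varepsilon_n$,
tends to infinity, and we let $p_n=x_n$.

Consider $u_n(y)=\varepsilon_n\phi_n^{p_n}(\varepsilon_ny)$ with the rescaled
potential. It solves \eqref{e:GL} with $\lambda=1$ and $k=k_n$. We have
$|u_n|\le1$, and by Lemma \ref{l:max} the rescaled field $\varepsilon_n^2B_n$
takes values in $(0,1]$. Elliptic estimates in Coulomb gauges on unit discs bound
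all derivatives of the field and all covariant derivatives of $u_n$. So, in the
radial gauge, a subsequence converges in $C^\infty_{loc}(\R^2)$.

The limiting field is constant, because $k_n\to\infty$. Its flux through every
disc lies in $[0,2\pi]$, so it is zero. The limit $u$ thus satisfies
\[
 -\Delta u=Vu,\qquad V=1-|u|^2\in[0,1],
\]
and $\nabla u$ is bounded. Passing to the limit in \eqref{e:ground} gives
\begin{equation}\label{e:stable}
 \int_{\R^2}V|v|^2\le\int_{\R^2}|\nabla v|^2
\end{equation}
for compactly supported $v\in H^1$ which are odd if $p_n=z_0$, and even
otherwise. Indeed, at a half period a smooth such $v$ defines an even section.
When $p_n=x_n$ is far from the half periods, we add to the section defined by $v$
its mirror image, whose support is disjoint from its own.

\step4 {\it The case $p_n\ne z_0$.}
Radial logarithmic cutoffs in \eqref{e:stable} give $V=0$. So $u$ is a constant
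of modulus one. Hence $\rho_n(x_n)/\lambda_n\to1$. Moreover, on the disc of
centre $x_n$ and radius $\varepsilon_n$, we have $|Q_n|=o(\varepsilon_n^{-1})$
and $|\nabla Q_n|=o(\lambda_n)$. By \eqref{e:short},
$|Q_n|^2/\Gamma_n=o(\lambda_n)$ at $x_n$. This contradicts the first part of
\eqref{e:bad}.

\step5 {\it The case $p_n=z_0$.}
Now $u$ is odd. Write $\DD_R=\{|y|<R\}$ and let $R\ge2$. Taking
$v=\min(r,1,(2-r/R)_+)e^{i\theta}$ in \eqref{e:stable} gives
\[
 \int_{\DD_R}V\le2\pi\ln R+C .
\]
Integrate $|\nabla u|^2=V|u|^2+\frac12\Delta|u|^2$ against a cutoff equal to $1$
on $\DD_R$, supported in $\DD_{2R}$, with Laplacian $O(R^{-2})$. We obtain
\begin{equation}\label{e:log}
 \int_{\DD_R}|\nabla u|^2\le2\pi\ln R+C .
\end{equation}
The Pohozaev identity reads
\[
 \int_{\DD_r}V^2=r\int_{\partial\DD_r}
 \Big(|\partial_\tau u|^2-|\partial_ru|^2+\tfrac12V^2\Big).
\]
Divide by $r$ and integrate over $\sqrt R<r<R$. This gives
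$\frac12\ln R\int_{\DD_{\sqrt R}}V^2\le C\ln R$, so $V\in L^2(\R^2)$. As
$\nabla u$ is bounded, $|u|\to1$ at infinity.

The degree $N$ of $u$ at infinity is odd, because $u$ is odd. Since
$\int_{\partial\DD_r}|\nabla u|^2\ge(2\pi N^2-o(1))/r$, estimate \eqref{e:log}
forces $N=\pm1$. By Mironescu's theorem and $u(0)=0$, we have
$u=f(r)e^{\pm i\theta}$ up to a phase. The sign is $+$, because the limiting
stream function is maximal at the origin. This function is radial, with
derivative $-f^2/r$.

Therefore \eqref{e:core} holds, in the rescaled variables, on every fixed disc.
Since the limiting stream function is radial and strictly decreasing, the
rescaled level curves through the points $x_n$ stay in a fixed disc. The quantity
$\mu|Q|^2$ is invariant under the rescaling, and the rescaled field tends to
zero. As in Step 2, $\mu_n|Q_n|^2$ is bounded at $x_n$ and
$\Gamma_n(x_n)\to2\pi$. This contradicts \eqref{e:bad}.
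\end{proof}

\subsection{Comparison of the energies}

From now on $k\ge\max(k_1,8C_1)$.

\begin{proposition}\label{p:minimum}
Every Abrikosov pair $(\phi,a)$ is the unique minimizer of $F_{\lambda,k}$ on
$\cA^s$.
\end{proposition}

\begin{proof}
\step1 {\it A lower bound.}
Let $(\psi,a+a')$ be a smooth symmetric pair. Put $\rho'=|\psi|^2$,
$\delta=\rho'-\rho$, and
\[
 X=2F_{\lambda,k}(\psi,a+a')-2F_{\lambda,k}(\phi,a).
\]
Since $\int|D_A\phi|^2=\int W\rho$ and $\int B'=\int B$,
\begin{equation}\label{e:diff}
 X=\int|D_{A'}\psi|^2-W|\psi|^2+\tfrac12\delta^2+k^2(B'^2-B^2).
\end{equation}
Take $B^*$ from Lemma \ref{l:fold} and put
\[
 b=B^*-B,\qquad s(x)=\frac1{\Gamma(x)}\int_{\omega(x)}b .
\]
The function $s$ is bounded, since $b$ is bounded and $\min B>0$. It satisfies
$0\le1+s\le d(\omega)/\Gamma$ and $|s|\le2\pi/\Gamma$. By \eqref{e:coarea} and
\eqref{e:Gamma},
\[
 \int\rho|Q|^2s=\int_{\min h}^{\max h}dt\int_{\{h<t\}}b=-\int hb=-k^2\int Bb .
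\]
Now use \eqref{e:lines} and $B'^2\ge(B+b)^2$ in \eqref{e:diff}. We get
\begin{equation}\label{e:main}
 X\ge\int|Q|^2(s^2\rho'+2s\delta)+\tfrac12\delta^2+k^2b^2 .
\end{equation}

\step2 {\it Absorption of the cross term.}
Let $K=\{x\in\T_{reg}:32\pi|Q|^2>\rho\Gamma\}$. Outside $K$ we have
$|Q|^2\le\rho/16$ and $|s||Q|^2\le\rho/16$. We claim that, there,
\[
 |Q|^2(s^2\rho'+2s\delta)\ge-\tfrac14\delta^2 .
\]
If $\rho'\ge\rho/2$, the left side is at least
$-|Q|^2\delta^2/\rho'\ge-\delta^2/8$. If $\rho'<\rho/2$, then $\rho<2|\delta|$,
and the left side is at least $-\rho|\delta|/8\ge-\delta^2/4$.

On $K$ we use $2|Q|^2s\delta\ge-\frac14\delta^2-4|Q|^4s^2$. Proposition
\ref{p:apriori} gives $|Q|^2/\Gamma\le C_1/\mu$ on $K$. So, by Lemma
\ref{l:hardy},
\begin{equation}\label{e:K}
 4\int_K|Q|^4s^2\le32C_1^2\int b^2\le\frac{k^2}2\int b^2 .
\end{equation}
Altogether,
\begin{equation}\label{e:coercive}
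 X\ge\frac14\int\delta^2+\frac{k^2}2\int b^2 .
\end{equation}

\step3 {\it The case of equality.}
Take for $(\psi,a+a')$ any minimizer on $\cA^s$. It is smooth, and $X\le0$. So
$\delta=0$ and $B^*=B$, and the inequality $\int B'^2\ge\int(B^*)^2$ used above
is an equality. Thus $|B'|=B$. Since $\int B'=\int B$, we get $B'=B$ and so
$a'=0$. Now \eqref{e:diff} and \eqref{e:ground} show that $\psi/\phi$ is
constant. It has modulus one because $\delta=0$.
\end{proof}

\subsection{Stability and continuation}

\begin{proof}[Proof of Theorem \ref{t:branch}]
Uniqueness and minimality follow from Proposition \ref{p:minimum}, and (b) from
Lemmas \ref{l:zero} and \ref{l:positive}. Let $S$ be the set of $\lambda>2\pi$
for which an Abrikosov pair exists. We shall use the following remark: if the
only zero of an even section is nondegenerate, then every even section close to
it in $C^1$ vanishes only at $z_0$.

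\step1 {\it The Hessian.}
Let $(\phi,a)$ be an Abrikosov pair. For $(\xi,a')\in\cA^s$, let
$\mathcal Q(\xi,a')$ be the coefficient of $t^2$ in
$2F_{\lambda,k}(\phi+t\xi,a+ta')$. If $(\xi,a')$ is smooth, then
$B+t\rot a'>0$ for small $t$. So \eqref{e:coercive} holds with $b=t\rot a'$, and
\[
 \mathcal Q(\xi,a')\ge\int(\re\bar\phi\xi)^2+\frac{k^2}2\int(\rot a')^2 .
\]
By density this holds on $\cA^s$. If $\mathcal Q(\xi,a')=0$, then $a'=0$,
$\re\bar\phi\xi=0$, and $\int|D_A\xi|^2-W|\xi|^2=0$. By \eqref{e:ground}, the
operator $-D_A^2-W$ is nonnegative on even sections, and its kernel there is
$\C\phi$. So $\xi\in i\R\phi$. This completes (a).

\step2 {\it $S$ is open.}
The form $\mathcal Q$ is a compact perturbation of a coercive form. By Step 1 it
is therefore coercive on the hyperplane
$\{(\psi,a')\in\cA^s:\im\int\bar\phi\psi=0\}$. The functional is a continuous
polynomial in $\lambda$ and in the pair. The analytic implicit function theorem
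gives an analytic curve, parametrized by $\lambda$, of critical points of its
restriction to this hyperplane. By phase invariance they are critical in $\cA^s$.
By Lemma \ref{l:compact} the curve is continuous in $C^1$, so it consists of
Abrikosov pairs near the given one.

\step3 {\it $S$ is not empty.}
For $\lambda>2\pi$ and small $t\ne0$ we have
$F_{\lambda,k}(t\varphi_0,0)<F_{\lambda,k}(0,0)$. So a minimizer $(\phi,a)$ on
$\cA^s$ is nontrivial. Let $\lambda\downarrow2\pi$. By Lemmas \ref{l:max} and
\ref{l:compact}, $(\phi,a)\to(0,0)$, and along a subsequence $\phi/\|\phi\|$
converges smoothly to a nonzero multiple of $\varphi_0$. These minimizers are
eventually Abrikosov pairs.

\step4 {\it $S$ is closed in $(2\pi,\infty)$.}
Let $\lambda_n\in S$ tend to $\lambda>2\pi$. A subsequence of the corresponding
pairs converges smoothly to a symmetric solution $(\phi,a)$. If it were trivial,
the limit of \eqref{e:ground} with $\psi=\varphi_0$ would give
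$2\pi-\lambda\ge0$. So it is nontrivial. Also
$B(z_0)=\lim\max B_n\ge2\pi$. By Lemma \ref{l:closed} it is an Abrikosov pair.

\smallskip
Hence $S=(2\pi,\infty)$. By uniqueness, the local curves of Step 2 agree up to
phases. The normalization
$\im\int\bar\phi_\lambda\partial_\lambda\phi_\lambda=0$ determines these phases
analytically, up to a constant, and so gives a global analytic curve. Its limit
at $2\pi$ is $(0,0)$ by Lemmas \ref{l:max} and \ref{l:compact}.
\end{proof}

\subsection{All the critical points for $H_{int}\ge k/3$}

The condition $H_{int}\ge k/3$ means $\lambda\le6\pi$. No symmetry is assumed in
this subsection.

\begin{lemma}\label{l:gap}
There are $k_2\ge1$ and $c>0$ such that every nontrivial solution with
$k\ge k_2$ and $\lambda\le6\pi$ satisfies
\[
 \int|D_A\xi|^2-W|\xi|^2\ge c\|\xi\|_{H^1}^2
 \qquad\text{whenever }\int\bar\phi\xi=0 .
\]
\end{lemma}

\begin{proof}
The operator $L=-D_A^2-W$ annihilates $\phi$, and $a$ and $W$ are uniformly
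bounded by Lemma \ref{l:compact}. So it suffices to bound its second eigenvalue
$\nu_2$, counted with multiplicity, below by a positive constant.

Suppose instead that $k_n\to\infty$ and $\limsup\nu_2(L_n)\le0$. Put
$e_n=\|\phi_n\|^2\in(0,6\pi]$ and $\hat\phi_n=\phi_n/\|\phi_n\|$. We may assume
that $\lambda_n\to\lambda$ and that $\hat\phi_n\to\hat\phi\not\equiv0$ smoothly.

The form $q(\xi)=\int|D_{A_0}\xi|^2-6\pi|\xi|^2$ is nonnegative on
$\varphi_0^\perp$, with kernel $\C\varphi_1$. Since $\varphi_1$ is analytic,
$\int|\hat\phi|^2|\varphi_1|^2>0$. Hence there is $c_1>0$ such that, for large
$n$,
\[
 q(\xi)+\int|\hat\phi_n|^2|\xi|^2\ge c_1\|\xi\|_{H^1}^2
 \qquad\text{on }\varphi_0^\perp .
\]
We have $\lambda_n\le6\pi$ and $\|a_n\|_\infty\le Ce_n/k_n^2$. So, on
$\varphi_0^\perp$,
\[
 \langle\xi,L_n\xi\rangle\ge q(\xi)+e_n\int|\hat\phi_n|^2|\xi|^2
 -\frac{Ce_n}{k_n^2}\|\xi\|_{H^1}^2
 \ge e_n\Big(\frac{c_1}{6\pi}-\frac C{k_n^2}\Big)\|\xi\|_{H^1}^2 .
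\]
By the min--max principle, $\nu_2(L_n)\ge c_2e_n$ for some $c_2>0$ and all large
$n$.

It follows that $e_n\to0$ and that $0$ is the lowest eigenvalue of $L_n$. The
eigenvalues of $L_n$ then converge to those of $-D_{A_0}^2-\lambda$. So
$\lambda=2\pi$ and $\nu_2(L_n)\to4\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:critical}]
Part (a) follows from Lemma \ref{l:max}.

For (b), let $(\phi,a)$ and $(\psi,a+a')$ be nontrivial solutions with the same
$\lambda\le6\pi$. Label them so that the difference $X$ in \eqref{e:diff} is
nonpositive; that identity does not use symmetry. Write $\psi=\zeta\phi+\xi$,
with $\zeta\in\C$ and $\int\bar\phi\xi=0$. Put $b=\rot a'$ and
$J=\im(\bar\psi D_A\psi)$. By \eqref{e:GL}, $k^2\int Bb=\int j\cdot a'$. So
\eqref{e:diff} and Lemma \ref{l:gap} give
\[
 X\ge c\|\xi\|_{H^1}^2+\tfrac12\|\delta\|^2+k^2\|b\|^2-2\int a'\cdot(J-j).
\]
We have
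\begin{gather*}
 J-j=(|\zeta|^2-1)j+\im(\bar\psi D_A\xi)+\im(\bar\xi\,\zeta D_A\phi),\\
 (|\zeta|^2-1)\|\phi\|^2=\int\delta-\|\xi\|^2 .
\end{gather*}
The quantities $|\psi|$, $\|\xi\|$ and $|\zeta|\,\|\phi\|$ are at most
$\sqrt{6\pi}$. By Lemma \ref{l:compact}, $|D_A\phi|\le C\|\phi\|$ and
$|j|\le C\|\phi\|^2$. Hence $\|J-j\|\le C(\|\delta\|+\|\xi\|_{H^1})$. Also
$\|a'\|\le C\|b\|$. These constants depend only on $\cL$. For $k$ large we
conclude that
\[
 0\ge X\ge\frac c2\|\xi\|_{H^1}^2+\frac14\|\delta\|^2+\frac{k^2}2\|b\|^2 .
\]
So $a'=0$ and $\psi=\zeta\phi$ with $|\zeta|=1$. Every nontrivial solution is
therefore the Abrikosov pair. It is the global minimizer, since the minimum is
attained and $(0,0)$ is not a minimizer.

For (c), let $\lambda>6\pi$. Minimize $F_{\lambda,k}$ over the pairs in which
both $\phi$ and $a$ are odd. The minimizer is a critical point in $\cA$. It is
nontrivial, because $F_{\lambda,k}(t\varphi_1,0)<F_{\lambda,k}(0,0)$ for small
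$t\ne0$. Its section is odd, so it is not a multiple of $\phi_\lambda$.
\end{proof}

\section{Analysis of the minimum of $E^V_{k,H_{ext}}$}\label{s:phase}

Let $m(\lambda)=\min_{\cA^s}F_{\lambda,k}$. This function is continuous, equal to
$\lambda^2/4$ for $\lambda\le2\pi$, and analytic and less than $\lambda^2/4$ for
$\lambda>2\pi$. Since the zero of $\varphi_0$ is simple, the test pair
$\big(\sqrt\lambda\,\varphi_0(|\varphi_0|^2+\lambda^{-1})^{-1/2},0\big)$ gives
\begin{equation}\label{e:upper}
 m(\lambda)\le C_2\lambda\ln\lambda\qquad(\lambda\ge2\pi),
\end{equation}
with $C_2=C_2(\cL)$.

\begin{lemma}\label{l:convex}
For $\lambda>2\pi$ we have $\lambda m'\le2m$ and $\lambda^2m''\ge-32m$.
\end{lemma}

\begin{proof}
Along the branch $m'=\frac12\int W$. Hence
$\lambda m'=\frac12\int(W^2+|D_A\phi|^2)\le2m$.

Apply \eqref{e:main} to the Abrikosov pair at $\lambda$, with the pair at
$\lambda+\eta$ as competitor. Accounting for the change of parameter in the
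potential term, we get
\[
 2m(\lambda+\eta)-2m(\lambda)-2\eta m'(\lambda)\ge
 \int|Q|^2(s^2\rho'+2s\delta)+\tfrac12(\delta-\eta)^2+k^2b^2 .
\]
Put $\vartheta=\min(\frac14,2|Q|^2/\rho)$. The set $\{|Q|^2\le\rho/8\}$ avoids a
neighbourhood of $z_0$. For small $\eta$ we thus have $\rho'\ge\rho/2$ on it, and
the first term of the integrand is at least $-\vartheta\delta^2$ there.

Up to a null set, the complement lies in $K$. On it the first term is at least
$-\vartheta\delta^2-4|Q|^4s^2$, and \eqref{e:K} applies. Finally
$\frac12(\delta-\eta)^2-\vartheta\delta^2\ge-2\vartheta\eta^2$, because
$\vartheta\le\frac14$. Letting $\eta\to0$ gives $m''\ge-2\int\vartheta$.

Where $\rho<\lambda/2$ we have $\vartheta\le W^2/\lambda^2$. Elsewhere
$\vartheta\le8|D_A\phi|^2/\lambda^2$. So $\int\vartheta\le16m/\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:phase}]
Choose $C_0>\max(4\pi,8\pi C_2)$ and put $H_*=C_0k^{-1}\ln k$. Enlarge $k_0$ so
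that $\ln k\ge1$ and $H_*\le k/3$. For $H>0$ and $\lambda=2\pi k/H$ put
\[
 g(H)=\lambda^{-2}m(\lambda),\qquad G(H)=g(H)+\tfrac12(H-H_{ext})^2 .
\]

\step1 {\it Convexity.}
Let $H_*/2\le H<k$. Then $\lambda\le4\pi k^2/(C_0\ln k)\le k^2$. By
\eqref{e:upper}, $m(\lambda)\le2C_2\lambda\ln k<k^2$. By Lemma \ref{l:convex},
\[
 G''(H)=1+\frac{2m-2\lambda m'+\lambda^2m''}{4\pi^2k^2}
 \ge1-\frac{34\,m}{4\pi^2k^2}>0 .
\]

\step2 {\it Localization.}
Let $H_*\le H_{ext}<k$. Then $G(H_{ext})<\frac14$, and
\[
 G(H_{ext})\le\frac{C_2H_{ext}\ln k}{\pi k}<\frac{H_{ext}^2}8 .
\]
On the other hand, $G\ge\frac14$ on $[k,\infty)$ and $G\ge H_{ext}^2/8$ on
$(0,H_{ext}/2]$. So $G$ attains its minimum, and does so only in $(H_*/2,k)$.
By Step 1 the minimum point is unique. It solves $H+g'(H)=H_{ext}$, and the left
side is analytic with positive derivative. Together with Theorem \ref{t:branch},
this proves the assertions on symmetric states.

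Finally, any state of energy less than $\frac14$ has
$H_{int}>H_{ext}-1/\sqrt2$. If $H_{ext}\ge k/3+1/\sqrt2$, such a state has
$H_{int}>k/3$. By Theorem \ref{t:critical}, the minimizers of $F_{\lambda,k}$ on
$\cA$ are then symmetric. This gives the last assertion.
\end{proof}

\section{Conclusion and references}\label{s:conclusion}

The bifurcation predicted in \cite{Ab} was studied by Odeh \cite{Od}, by Barany,
Golubitsky and Turski \cite{BGT}, and by Dutour \cite{Du1,Du2}, who also treated
the self-dual value $k=1/\sqrt2$ at all fields. Tzaneteas and Sigal \cite{TS}
proved existence and local uniqueness of lattice solutions near the normal
solution, and Sigal and Tzaneteas \cite{ST} treated sufficiently weak fields.
These two results concern the two ends of the interval covered by Theorem
\ref{t:branch}. We know of no earlier uniqueness theorem at intermediate fields
for large $k$.

On closed surfaces, Nagy \cite{Na} found the exact threshold for the existence of
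nontrivial solutions in the type II case, and Nagy and Oliveira \cite{NO}
constructed nonminimal solutions. Theorem \ref{t:critical}(c) is an elementary
instance of the latter phenomenon; its role is to show that $k/3$ is optimal.
Recent work on the optimality of the triangular lattice, such as \cite{DS,Op},
concerns the choice of the lattice in limiting models, which is a different
question.

For a single vortex in the plane, Alama, Bronsard and Giorgi \cite{ABG} proved
uniqueness of the radial solution under a lower bound on the Ginzburg--Landau
parameter. Murakami \cite{Mu} has shown that the radial vortex is the unique
minimizer of degree one for every value of that parameter. Proposition
\ref{p:minimum} is a periodic counterpart of \cite{ABG}, in which current lines
take the place of circles. The division by a reference solution in Proposition
\ref{p:lines} is the device of \cite{Mi,LM}. Deducing uniqueness from the
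positivity of the Schr\"odinger operator attached to a solution is also a known
method; see \cite{INSZ}. For the special role of half a flux quantum in magnetic
ground states, see \cite{HHOO}.

Two questions are not settled here. First, for $H_{int}<k/3$ we prove minimality
only among symmetric pairs. We expect the minimizers on $\cA$ to be symmetric at
every field, but without the symmetry the circulation on a current line can
exceed $\pi$, and the proof of \eqref{e:ground} breaks down. Second, $k_0$ is
obtained by compactness and is not explicit. We do not know whether Theorem
\ref{t:branch} holds for all $k\ge1/\sqrt2$.

\end{document}
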